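\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{notn}[lem]{Notation}
\newtheorem{fact}[lem]{Fact}
\numberwithin{equation}{lem}

\newcommand{\s}{\mathfrak{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\sfk}{\mathsf k}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\ssm}{\smallsetminus}

\begin{document}

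\title{Semidualizing modules of Schubert determinantal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kazhdan--Lusztig variety, $K$-polynomial, ladder determinantal ring,
matrix Schubert variety, semidualizing module}
\subjclass[2020]{13C40, 13D07, 13D40, 14M15}

\begin{abstract}
We classify the semidualizing modules over the coordinate ring of every
Kazhdan--Lusztig variety in a $321$-avoiding cell, over any field. This covers
all matrix Schubert varieties, all two-sided mixed ladder determinantal rings,
and the local rings of Schubert varieties in Grassmannians. The number of
semidualizing modules is $2^s$, where $s$ is read off from the defining minors.
We show that these modules are governed by the irreducible factors of the
multigraded $K$-polynomial, and we determine those factors.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\sfk$ is a field and rings are commutative and noetherian. A
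finitely generated module $C$ over a ring $R$ is \textbf{semidualizing} if the
homothety map $R\to\Hom_R(C,C)$ is bijective and $\Ext^i_R(C,C)=0$ for $i>0$. We
write $\s_0(R)$ for the set of isomorphism classes of such modules. The ring
itself and a canonical module are the \textbf{trivial} examples.

These modules go back to Foxby~\cite{Fox}. For a local ring, $\s_0(R)$ is finite
by a theorem of Nasseh and Sather-Wagstaff~\cite{NSW}, and Sather-Wagstaff
\cite[Question~4.13]{SW} asked whether its cardinality is a power of $2$. The
set has been computed for Veronese rings by Celikbas and Dao~\cite{CD}, for
certain rings of invariants by Sanders~\cite{Sa}, and for determinantal rings
in~\cite{SW}. Sather-Wagstaff, Se and Spiroff~\cite{SSS1} treated one-sided
ladder determinantal rings, and $2$-minors in $2$-connected ladders without
coincidental corners. Their sequels~\cite{SSS2,SSS3} handle $t$-minors in
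arbitrary ladders, with coefficients in a normal domain. Those papers start from
an explicit basis of the divisor class group and rule out candidate classes by
localization and by computing with ideals.

In each of these ladder rings all the defining minors have the same size. They
belong to a much larger family, the affine charts of Schubert varieties, in
which rank conditions of many sizes overlap. We classify the semidualizing
modules for the following part of that family.

A \textbf{ladder} is a set $Y$ of cells in an $m\times n$ grid that contains the
whole \textbf{block} $[i,i']\times[j,j']$ whenever it contains $(i,j)$ and
$(i',j')$ with $i\le i'$ and $j\le j'$. Rows are numbered from the top and
columns from the left. A block $B\subseteq Y$ is \textbf{spanning} if no cell of
$Y$ is strictly northwest of $(i,j)$ or strictly southeast of $(i',j')$. Place a
variable $X_c$ in each cell $c\in Y$, and let $I_t(B)\subseteq\sfk[Y]$ be the
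ideal of $t$-minors of $B$. A \textbf{Schubert prime} is a prime ideal $\p$ of
the form
\[
\p=I_{t_1}(B_1)+\dots+I_{t_\ell}(B_\ell),\qquad B_1,\dots,B_\ell\text{ spanning},
\]
and we call $\sfk[Y]/\p$ a \textbf{Schubert determinantal ring}. These are the
coordinate rings of the Kazhdan--Lusztig varieties in $321$-avoiding cells; see
Section~\ref{sec:back}. They include the coordinate rings of all matrix Schubert
varieties~\cite{Fu}, of two-sided mixed ladder determinantal
varieties~\cite{Go} (see \cite[Section~5]{Ro}), and of orbit closures for
bipartite quivers of type $A$~\cite{KR}.

A \textbf{diagonal} is a set $A\subseteq Y$ in which each cell is strictly
southeast of the preceding one. It is the main diagonal of a unique minor $[A]$.
Call $A$ \textbf{critical} if $[A]\in\p$ and $[A']\notin\p$ for all
$A'\subsetneq A$. A critical diagonal with one cell is a \textbf{zero cell}. On
the other critical diagonals, take the equivalence relation generated by having
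a cell in common. Its classes are the \textbf{components} of $\p$. For a
component $\Gamma$, set
\[
\p_\Gamma=(X_c\mid c\text{ a zero cell})+([A]\mid A\in\Gamma),
\qquad R_\Gamma=\sfk[Y]/\p_\Gamma .
\]
We will see that $R_\Gamma$ is a Cohen--Macaulay domain. Let $\omega_\Gamma$ be
its canonical module.

\medskip\noindent
{\bf Schubert Ring Theorem} (Theorem~\ref{thm:main}).
{\it Let $R=\sfk[Y]/\p$ be a Schubert determinantal ring with homogeneous
maximal ideal $\m$. Let $\mathcal N$ be the set of components $\Gamma$ such that
$R_\Gamma$ is not Gorenstein. The modules
\[
R\otimes_{\sfk[Y]}\bigotimes_{\Gamma\in J}\omega_\Gamma\qquad(J\subseteq\mathcal N)
\]
are a complete and irredundant list of the semidualizing $R$-modules, and their
localizations are such a list for $R_\m$. In particular,
$|\s_0(R)|=|\s_0(R_\m)|=2^{|\mathcal N|}$.}
\medskip

So Sather-Wagstaff's question has an affirmative answer for all these rings, and
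for the local rings of Schubert varieties in Grassmannians
(Corollary~\ref{cor:grass}). The exponent $|\mathcal N|$ can be computed from
the critical diagonals alone.

The proof does not compute a class group. The $K$-polynomial of a graded
semidualizing module satisfies $K_C(t)K_C(t^{-1})=K_R(t)K_R(t^{-1})$, so $K_C$
is obtained from $K_R$ by inverting the variables in some irreducible factors.
In Section~\ref{sec:fact} we turn this into a general classification result, the
Factorization Theorem (Theorem~\ref{thm:fact}). To apply it we must factor
$K_R$, which is done in Sections~\ref{sec:color} and~\ref{sec:main}.

\medskip\noindent
{\bf Irreducibility Theorem} (Theorem~\ref{thm:irr}).
{\it Grade a Schubert determinantal ring by rows and columns. Its
$K$-polynomial and its multidegree each have exactly one irreducible factor for
each zero cell and one for each component, and no others.}
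\medskip

For matrix Schubert varieties these are, after a change of variables, the double
Grothendieck and double Schubert polynomials~\cite{KM}.

Several ingredients come from earlier work. Hilbert series identities for Ext
and Tor are studied by Avramov, Buchweitz and Sally~\cite{ABS}. Inverting the
variables in one factor is the device of Rosenblatt and Seymour~\cite{RS} for
homometric sets, and we use Stanley's argument~\cite{St} for recognizing a free
module from its Hilbert series. Tor-independent sums of ideals are a known
source of semidualizing modules~\cite{JLS}. The change of variables at a corner
is familiar from~\cite{Co,SSS1} and from geometric vertex
decomposition~\cite{KMY}. We do not treat Kazhdan--Lusztig varieties in cells
that contain the pattern $321$, or coefficient rings other than fields.

\section{Background}\label{sec:back}

\subsection*{Semidualizing Modules}

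The semidualizing property ascends along flat ring maps and descends along
faithfully flat ones.

\begin{fact}[\cite{Ch}]\label{fact:dual}
Let $R$ be Cohen--Macaulay with canonical module $\omega$, let $C$ be
semidualizing, and set $C^\dagger=\Hom_R(C,\omega)$. Then $C$ is maximal
Cohen--Macaulay, $C^\dagger$ is semidualizing, and $C^{\dagger\dagger}\cong C$.
Evaluation gives $C\otimes_RC^\dagger\cong\omega$, and
$\Tor^R_i(C,C^\dagger)=0$ for $i>0$.
\end{fact}

\subsection*{Gradings and Divisor Class Groups}

A \textbf{multigrading} on a polynomial ring $S$ over $\sfk$ is a
$\bbz^d$-grading in which the variables are homogeneous and which refines the
standard grading. A finitely generated multigraded module $M$ has Hilbert series
\[
H_M=K_M\Big/\prod_X(1-t^{\deg X}),\qquad K_M\in\bbz[t_1^{\pm1},\dots,t_d^{\pm1}],
\]
where $X$ runs over the variables. The numerator is the
\textbf{$K$-polynomial}. Write $\overline K(t)=K(t^{-1})$. For a Cohen--Macaulay
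quotient $R$ of codimension $h$ we take $\omega=\Ext^h_S(R,S)$. If $M$ is a
maximal Cohen--Macaulay $R$-module, then $M^\dagger\cong\Ext^h_S(M,S)$, so
dualizing a free resolution gives $K_{M^\dagger}=(-1)^h\overline{K_M}$.

\begin{fact}\label{fact:graded}
Let $R$ be a multigraded quotient of $S$ that is a normal domain. Every
semidualizing $R$-module is isomorphic to a multigraded ideal. Every
semidualizing $R_\m$-module is the localization of a multigraded semidualizing
ideal.

Indeed, these modules are reflexive of rank $1$ by \cite[Proposition~3.4]{SW},
and $\Cl(R)\to\Cl(R_\m)$ is onto. Inverting the nonzero homogeneous elements of
$R$ gives a Laurent polynomial ring over a field. By Nagata's
theorem~\cite{Fos}, $\Cl(R)$ is therefore generated by multigraded primes.
Finally, the semidualizing property of a graded module can be tested at $\m$.
\end{fact}

\subsection*{Schubert Determinantal Rings}

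Fix a term order on $\sfk[Y]$ under which each minor $[A]$ has leading term
$\prod_{c\in A}X_c$. Let $\p$ be a Schubert prime. For a block $B\subseteq Y$,
let $\rk B$ be its rank over the fraction field of $\sfk[Y]/\p$.

\begin{fact}\label{fact:KL}
\begin{enumerate}[(a)]
\item The ring $\sfk[Y]/\p$ is a Cohen--Macaulay normal domain, and remains so
after any extension of $\sfk$.
\item The ideal $\init(\p)$ is the Stanley--Reisner ideal of a pure complex
$\Delta(\p)$. A set $F\subseteq Y$ is a face if and only if, for every spanning
block $B$, the diagonals in $F\cap B$ have at most $\rk B$ cells.
\item For each $F\subseteq Y$ there is a Schubert prime $\q$ such that
$F\in\Delta(\q)$, and such that $I_t(B)\subseteq\q$ whenever $B$ is spanning and
$F\cap B$ contains no diagonal with $t$ cells.
\end{enumerate}
\end{fact}

We explain how these statements follow from Woo and Yong~\cite{WY}. The ladder
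lies between a northwest and a southeast lattice path, both running from the
southwest corner of the grid to its northeast corner. Each path has one step for
every row and one for every column. Form a square matrix whose rows, from the
bottom, are labeled by the steps of the northwest path, and whose columns, from
the left, are labeled by the steps of the southeast path. Enter $1$ where the
labels agree, enter $X_{ij}$ at the labels (row $i$, column $j$) for
$(i,j)\in Y$, and enter $0$ elsewhere. This is the matrix $Z^{(v)}$
of~\cite{WY} for a permutation $v$ such that $w_0v$ avoids $321$, and every such
$v$ occurs.

Clearing the $1$'s in a southwest submatrix of $Z^{(v)}$ leaves a spanning block
or nothing, and every spanning block arises in this way. Hence the Schubert
primes are the Kazhdan--Lusztig ideals $I_{v,w}$. Part~(a) follows from the
corresponding properties of Schubert varieties \cite[Chapter~3]{BK}.

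By \cite[Main Theorem~2.1]{WY}, which holds over any field, the defining minors
of $I_{v,w}$ are a Gr\"obner basis for a certain diagonal order. Each term of
such a minor has more than $\rk B$ factors in the corresponding block $B$. In
the leading term these factors form a diagonal, since otherwise an exchange
inside $B$ would give a larger term. This describes the initial ideal for that
order, and hence for ours by comparing Hilbert functions. By
\cite[Section~3]{WY}, $\Delta(I_{v,w})$ is a subword complex. It is pure, and
$F$ is a face exactly when the Demazure product of $Y\ssm F$ is at least $w_0w$
in Bruhat order~\cite{KM2}. This gives~(b).

For~(c), take $\q=I_{v,w}$, where $w_0w$ is the Demazure product of $Y\ssm F$.
Then $\q$ contains every Schubert prime having $F$ as a face. The ideals
$I_t(B)$ in~(c) are such primes, since their initial ideals are generated by
diagonals~\cite{HT}.

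\begin{notn}\label{notn:cover}
By Fact~\ref{fact:KL}(b), the critical diagonals are the minimal nonfaces of
$\Delta(\p)$. Their minors generate $\p$, and each critical diagonal $A$ lies in
a spanning block of rank $|A|-1$. A \textbf{cover} is the complement of a facet.
Equivalently, it is a set of least cardinality that meets every critical
diagonal; this cardinality is $\Ht\p$.

Give $X_{ij}$ the multidegree of the monomial $x_iy_j$. The $K$-polynomial and
the \textbf{multidegree} of $\sfk[Y]/\p$ are
\[
K_\p=\sum_{F\in\Delta(\p)}\ \prod_{(i,j)\in F}x_iy_j\prod_{(i,j)\in Y\ssm F}(1-x_iy_j),
\qquad
\Phi_\p=\sum_{E\text{ a cover}}\ \prod_{(i,j)\in E}(x_i+y_j).
\]
Cells lying on no critical diagonal can be omitted from the first formula. After
the substitution $x_i\mapsto1-x_i$, $y_j\mapsto1-y_j$, the form of lowest degree
in $K_\p$ is $\Phi_\p$.
\end{notn}

\section{Rings with Irreducible $K$-Polynomials}\label{sec:fact}

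The results of this section do not involve minors.

\begin{lem}\label{lem:norm}
Let $C$ be a multigraded semidualizing module over a multigraded
Cohen--Macaulay ring $R$. Then $K_C\overline{K_C}=K_R\overline{K_R}$.
\end{lem}

\begin{proof}
Let $G$ be a minimal multigraded free resolution of $C$ over $R$. It is finite
in each degree, and by Fact~\ref{fact:dual} the complex $G\otimes_RC^\dagger$
resolves $\omega$. Hence $H_\omega=(H_C/H_R)H_{C^\dagger}$. Now use
$K_{M^\dagger}=(-1)^h\overline{K_M}$ for $M=C$ and $M=R$.
\end{proof}

Call a multigraded ring \textbf{admissible} if it is Cohen--Macaulay, it is a
normal domain after every extension of $\sfk$, and its $K$-polynomial is
irreducible in the Laurent polynomial ring over $\bbz$.

\begin{prop}\label{prop:tensor}
Let $R_1,\dots,R_s$ be admissible, and set
$T=R_1\otimes_\sfk\dots\otimes_\sfk R_s$. The semidualizing $T$-modules are the
modules $N_1\otimes_\sfk\dots\otimes_\sfk N_s$ with
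$N_j\in\{R_j,\omega_{R_j}\}$.
\end{prop}

\begin{proof}
These modules are semidualizing by flat base change. The ring $T$ is a
Cohen--Macaulay normal domain. Give it the product grading, so that
$K_T=\prod K_j$ with the irreducible polynomials $K_j=K_{R_j}$ in disjoint sets
of variables.

Let $C$ be semidualizing. By Fact~\ref{fact:graded} we may assume that it is
multigraded. Lemma~\ref{lem:norm} and unique factorization show that, up to a
unit, $K_C=\prod_{j\in J}\overline{K_j}\prod_{j\notin J}K_j$ for some $J$. Put
$U=\bigotimes_{j\in J}R_j$ and $V=\bigotimes_{j\notin J}R_j$. Hilbert series
have nonnegative coefficients, so after a shift we have $H_C=H_{\omega_U}H_V$.

Let $C_0$ be the part of $C$ of degree $0$ for the gradings coming from $V$. It
is a finitely generated torsion-free $U$-module with the Hilbert series of
$\omega_U$, so it has rank~$1$. The map $C_0\otimes_\sfk V\to C$ is a nonzero
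map between torsion-free $T$-modules of rank $1$. It is therefore injective, and
it is bijective because the Hilbert series agree. By descent, $C_0$ is
semidualizing over $U$. The torsion-free module $C_0^\dagger$ has the Hilbert
series of $U$, so it is freely generated by a nonzero element of degree $0$.
Thus $C_0\cong\omega_U$ and $C\cong\omega_U\otimes_\sfk V$.
\end{proof}

The next lemma is a graded form of a known lifting result; see~\cite{ADS,FSW}.

\begin{lem}\label{lem:lift}
Let $Q$ be a standard graded $\sfk$-algebra and $z$ a $Q$-regular linear form.
\begin{enumerate}[\rm(a)]
\item Reduction modulo $z$ gives an injection $\s_0(Q_\m)\to\s_0(Q_\m/zQ_\m)$.
\item Each graded semidualizing $Q/zQ$-module is the reduction of a graded
semidualizing $Q$-module.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z$ be regular on the finitely generated modules $C$ and $C'$; this is
automatic if they are semidualizing. There is a long exact sequence
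\[
\cdots\to\Ext^i_Q(C,C')\xrightarrow{z}\Ext^i_Q(C,C')\to
\Ext^i_{Q/zQ}(C/zC,C'/zC')\to\cdots.
\]
In both the local and the graded setting, Nakayama's lemma shows that the higher
Ext modules vanish over $Q$ if and only if they vanish over $Q/zQ$. When they
do, Hom commutes with reduction. So $C$ is semidualizing if and only if $C/zC$
is, and an isomorphism between the reductions of two semidualizing modules lifts
to an isomorphism. This proves~(a).

For~(b), take a minimal graded free resolution of the given module. Lift it to
graded free $Q$-modules $G_i$ with homogeneous maps $\partial$. Suppose that
$\partial^2=z^e\eta$ with $e\ge1$. Then $\partial\eta=\eta\partial$, so $\eta$
reduces to a cycle representing a class in $\Ext^2$, and this group is zero.
Hence $\eta\equiv\partial\gamma+\gamma\partial$ modulo $z$ for a homogeneous
$\gamma$, and $(\partial-z^e\gamma)^2\equiv0$ modulo $z^{e+1}$. The entries of
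each matrix have fixed degrees, so under repetition of this step each matrix
eventually stops changing. The limit is a complex $G$ lifting the resolution. By
Nakayama's lemma, $G$ resolves a module on which $z$ is regular, and the first
paragraph applies.
\end{proof}

\begin{thm}[Factorization Theorem]\label{thm:fact}
Let $S$ be a multigraded polynomial ring, and let $R_j=S/\p_j$ be admissible for
$j=1,\dots,s$. Assume that $\p=\sum\p_j$ has height $\sum\Ht\p_j$ and that
$R=S/\p$ is a normal domain. Let $\mathcal N$ be the set of $j$ such that $R_j$
is not Gorenstein. Then
\[
J\longmapsto C_J=R\otimes_S\bigotimes_{j\in J}\omega_{R_j}
\]
gives bijections from the set of subsets of $\mathcal N$ to $\s_0(R)$ and to
$\s_0(R_\m)$.
\end{thm}

\begin{proof}
The case $s=0$ is clear. Otherwise, $R$ is obtained from
$T=R_1\otimes_\sfk\dots\otimes_\sfk R_s$ by identifying the $s$ copies of each
variable. The linear forms that do this are a regular sequence, because $T$ is
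Cohen--Macaulay and the heights add. Let $T_J$ be the module of
Proposition~\ref{prop:tensor} with $N_j=\omega_{R_j}$ exactly for $j\in J$. It
reduces to $C_J$, so $C_J$ is semidualizing.

By Fact~\ref{fact:graded}, every semidualizing module over $R$ or $R_\m$ comes
from a graded one. That module lifts to $T$ by Lemma~\ref{lem:lift}(b), so it is
some $C_J$ by Proposition~\ref{prop:tensor}.

Finally, reduce $T_J$ modulo the homogeneous maximal ideals of all factors other
than $R_j$. The result is a nonzero direct sum of copies of $N_j$. For
$j\in\mathcal N$, it is free at the origin if and only if $j\notin J$. So the
modules $T_J$ are pairwise non-isomorphic at the origin, and by
Lemma~\ref{lem:lift}(a) so are the $C_J$.
\end{proof}

\section{Coloring the Critical Diagonals}\label{sec:color}

Fix a Schubert prime $\p$, and write $\Phi=\Phi_\p$. Divisors of $\Phi$ are
taken in $\mathbb Q[x,y]$. We will attach an irreducible factor of $\Phi$ to
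each critical diagonal. The tools are two operations that shrink the grid. We
write $\lc_u$ for the leading coefficient with respect to a variable $u$.

\begin{lem}[Deletion]\label{lem:del}
Let $Y'$ be $Y$ without row $1$, and set $\p'=\p\cap\sfk[Y']$. Let $N$ be the
set of cells of row $1$ that lie on a critical diagonal. Then $\p'$ is a
Schubert prime, and its critical diagonals are those of $\p$ contained in $Y'$.
The covers of $\p$ that contain $N$ are the sets $N\cup E'$ with $E'$ a cover of
$\p'$. Consequently,
\[
\deg_{x_1}\Phi=|N|\qquad\text{and}\qquad\lc_{x_1}\Phi=\Phi_{\p'}.
\]
The same holds for column $1$ and $y_1$.
\end{lem}

\begin{proof}
Since $\p$ is graded by the degree in row $1$, the prime $\p'$ is generated by
the defining minors that avoid this row. Spanning blocks of $Y$ restrict to
spanning blocks of $Y'$. This gives the first assertions.

Each set $N\cup E'$ meets all critical diagonals, so $\Ht\p\le|N|+\Ht\p'$. For
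each $c\in N$ choose a critical diagonal $A\ni c$. Over the fraction field of
$\sfk[Y']/\p'$, the minor $[A]$ is a linear form in the variables of row $1$.
Its leftmost variable is $X_c$, with coefficient $[A\ssm c]\ne0$. These $|N|$
forms are independent, so comparing transcendence degrees gives
$\Ht\p\ge|N|+\Ht\p'$. The description of the covers follows. Every cover meets
row $1$ in a subset of $N$, which gives the formulas.
\end{proof}

\begin{notn}\label{notn:nu}
Let $\p''$ be obtained by deleting both row $1$ and column $1$, with ladder
$Y''$. A diagonal that meets row $1$ and column $1$ starts at $(1,1)$. Applying
Lemma~\ref{lem:del} twice, we find that the terms of $\Phi$ of highest total
degree in $x_1,y_1$ add up to
\[
x_1^ay_1^b(x_1+y_1)^\nu\,\Phi_{\p''}.
\]
Here $\nu=1$ if $(1,1)$ lies on a critical diagonal, and $\nu=0$ otherwise.
Moreover, $\deg_{x_1}\Phi=a+\nu$ and $\deg_{y_1}\Phi=b+\nu$.

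Now let $h$ divide $\Phi$. Top forms are multiplicative, so the top form of $h$
in $x_1,y_1$ is $x_1^{a(h)}y_1^{b(h)}(x_1+y_1)^{\nu(h)}h''$, with $h''$ a
divisor of $\Phi_{\p''}$. We have $\deg_{x_1}h\ge a(h)+\nu(h)$, and likewise for
$\Phi/h$. The two inequalities add up to an equality, so both are equalities.
The same is true for $y_1$. It follows that
\begin{equation}\label{eq:commute}
\lc_{x_1}\lc_{y_1}h=h''=\lc_{y_1}\lc_{x_1}h,
\qquad
\deg_{x_1}h=\nu(h)+\deg_{x_1}\lc_{y_1}h.
\end{equation}

For $e=(i,j)$, take the leading coefficients of $h$ successively in
$x_1,\dots,x_{i-1}$ and in $y_1,\dots,y_{j-1}$. By~\eqref{eq:commute}, the way
these two sequences are interleaved does not matter. The result divides the
multidegree of a Schubert prime in the grid with corner $e$. Let $\nu_e(h)$ be
its invariant $\nu$. Then $\nu_e$ is additive on products. Also,
$\nu_e(\Phi)=1$ if $e$ is the first cell of a critical diagonal, and
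$\nu_e(\Phi)=0$ otherwise.

Finally, if $h|_{y_1=-x_1}\ne0$, put $h^\circ=\lc_{x_1}(h|_{y_1=-x_1})$. This
operation is multiplicative, and
\begin{equation}\label{eq:circ}
h^\circ=\pm h''\qquad\text{when }\nu(h)=0.
\end{equation}
\end{notn}

\begin{lem}[Contraction]\label{lem:con}
Suppose that $c=(1,1)$ belongs to $Y$ and is not a zero cell. There is a
Schubert prime $\p/c$ on $Y''$ whose faces are the sets $F\subseteq Y''$ with
$F\cup c\in\Delta(\p)$. It satisfies $\Phi^\circ=\pm\Phi_{\p/c}$.
\end{lem}

\begin{proof}
Invert $X_{11}$, and apply the automorphism
$X_{ij}\mapsto X_{ij}+X_{i1}X_{1j}/X_{11}$, where $i,j>1$. Every spanning block
$B$ starts in row $1$ or column $1$. If $c\notin B$, the automorphism acts on
$B$ by row or column operations, so it preserves $I_t(B)$. If $c\in B$, it takes
$I_t(B)$ to $I_{t-1}(B\cap Y'')$. The nonempty blocks obtained in these two ways
are exactly the spanning blocks of the ladder $Y\ssm c$.

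Thus the image of $\p$ is extended from a Schubert prime $\q$ on $Y\ssm c$ of
the same height. Ranks are unchanged for blocks of the first kind and drop by
one for blocks of the second kind. By Fact~\ref{fact:KL}(b), $\Delta(\q)$ is the
link of $c$ in $\Delta(\p)$. So the covers of $\q$ are the covers of $\p$ that
avoid $c$, and $\Phi$ agrees with $\Phi_\q$ when $y_1=-x_1$. Put $\p/c=\q''$ and
apply~\eqref{eq:circ} to $\Phi_\q$.
\end{proof}

For a diagonal $A$, let $L_A$ be the linear space defined by $x_i+y_j=0$ for all
$(i,j)\in A$.

\begin{lem}\label{lem:own}
Let $h$ divide $\Phi$.
\begin{enumerate}[\rm(a)]
\item One has $\deg h=\sum_e\nu_e(h)$.
\item If the diagonal $A$ is a face, then $\Phi$ does not vanish identically
on~$L_A$.
\item If $A$ is critical and $\nu_e(h)=1$ for some $e\in A$, then $\Phi/h$ does
not vanish identically on~$L_A$.
\end{enumerate}
\end{lem}

\begin{proof}
We induct on $m+n$. If $m=0$ or $n=0$, then $\Phi=1$ and there is nothing to
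prove.

(a) Iterating~\eqref{eq:commute} over the columns gives
$\deg_{x_1}h=\sum_j\nu_{(1,j)}(h)$. Since $h$ is homogeneous,
$\deg h=\deg_{x_1}h+\deg\lc_{x_1}h$. Now apply the induction hypothesis to
$\p'$.

(b), (c) Suppose that $A$ avoids row $1$. A polynomial that vanishes on $L_A$
then has its leading coefficient in $x_1$ vanishing there too, so both
statements follow from those for $\p'$. The same applies if $A$ avoids
column~$1$. We may thus assume that $c=(1,1)\in A$. Note that $g$ does not
vanish on $L_A$ whenever $g^\circ$ is defined and does not vanish on
$L_{A\ssm c}$.

In~(b), the set $A\ssm c$ is a face of $\p/c$, so Lemma~\ref{lem:con} and
induction finish the proof.

In~(c), put $g=\Phi/h$. First assume that $\nu_c(h)=1$. Then $\nu_c(g)=0$, so
$g^\circ=\pm g''$ divides $\Phi_{\p''}$. Since $A\ssm c$ is a face of $\p''$,
part~(b) shows that $g^\circ$ does not vanish on $L_{A\ssm c}$.

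Now assume that $\nu_c(h)=0$. Then $e\ne c$, so $c$ is not a zero cell, and
$A\ssm c$ is critical for $\p/c$. We have $\Phi_{\p/c}=\pm h^\circ g^\circ$ and
$h^\circ=\pm h''$, so $\nu_e(h^\circ)=\nu_e(h)=1$. By induction, $g^\circ$ does
not vanish on $L_{A\ssm c}$.
\end{proof}

\begin{prop}\label{prop:color}
For each critical diagonal $A$, exactly one irreducible factor of $\Phi$
vanishes on $L_A$; call it the \textbf{color} of $A$. Every irreducible factor
of $\Phi$ is a color and has multiplicity one. If $A$ and $A'$ are critical, and
$A$ contains the first or the last cell of $A'$, then they have the same color.
\end{prop}

\begin{proof}
Every cover meets $A$, so $\Phi$ vanishes on $L_A$. Let $e\in A$ be the first
cell of some critical diagonal, for instance of $A$ itself. Since
$\nu_e(\Phi)=1$, a unique irreducible factor $f$ has $\nu_e(f)=1$, and it has
multiplicity one. By Lemma~\ref{lem:own}(c), $f$ is the only irreducible factor
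that vanishes on $L_A$. This proves the first assertion, and the third for first
cells. Lemma~\ref{lem:own}(a) gives the second.

Transposing the grid, or rotating it by $180^\circ$, preserves Schubert primes
and critical diagonals. It only renames the variables in $\Phi$ and $L_A$, so it
also preserves colors. Rotation gives the assertion about last cells.
\end{proof}

The next lemma spreads a color over a whole block.

\begin{lem}\label{lem:move}
Let $Z\subseteq Y$ be a block of rank $r\ge1$ that contains a critical diagonal
$A$ with $r+1$ cells. Then every diagonal $A^*\subseteq Z$ with $r+1$ cells
contains a zero cell or a critical diagonal of the same color as $A$.
\end{lem}

\begin{proof}
Let $A$ have cells $a_s=(i_s,j_s)$ and let $A^*$ have cells $(i_s^*,j_s^*)$, for
$0\le s\le r$. We induct on $r$, and then on the number of coordinates in which
$A$ and $A^*$ differ. Assume that $A\ne A^*$. After transposing or rotating, we
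have $i_q^*<i_q$ for some $q$; take the least such $q$.

Put $a'=(i_q^*,j_q)$. Then $A_1=(A\ssm a_q)\cup a'$ is a diagonal in $Z$. Its
minor lies in $\p$, so $A_1$ contains a critical diagonal $A_2$, and necessarily
$a'\in A_2$. If $A_2=A_1$, then $A_1$ shares its first or last cell with $A$. It
has the same color as $A$ and is closer to $A^*$, so we are done by induction.

Assume that $A_2\ne A_1$, and choose a spanning block $B\supseteq A_2$ of rank
$|A_2|-1$. If $a_q\in B$, then $(A_2\ssm a')\cup a_q$ is a nonface properly
contained in $A$, which is impossible. So $a_q$ lies below $B$, and
$A\cap B=\{a_p,\dots,a_{q-1}\}$ for some $p\le q$. This set is a face, so
$q-p\le\rk B=|A_2|-1$. Therefore
\[
A_2=\{a_p,\dots,a_{q-1},a'\}\qquad\text{and}\qquad\rk B=q-p<r.
\]

We claim that all of $j_0,\dots,j_r$ are columns of $B$. The cell $a_r$ is below
$B$. As $B$ is spanning, $a_r$ is not also to the right of $B$, so
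$j_p,\dots,j_r$ are columns of $B$. Suppose that $a_0$ is to the left of $B$.
Then $p>0$. As $B$ is spanning, $a_0$ is not above $B$, so $i_0,\dots,i_{q-1}$
are rows of $B$.

Work over the fraction field of $\sfk[Y]/\p$, and consider the square matrix
with main diagonal $A$. Write $\delta[u,u']$ for its principal minor on the
indices $u,\dots,u'$, with the empty minor equal to $1$. Its submatrix in rows
$0,\dots,q-1$ and columns $p,\dots,r$ lies in $B$, so it has rank at most $q-p$.
Also $\delta[p,q-1]\ne0$. The Schur complement of the principal submatrix on
$p,\dots,q-1$ is therefore block triangular, and
\[
\delta[0,r]\,\delta[p,q-1]=\delta[0,q-1]\,\delta[p,r].
\]
Since $A$ is critical, the left side is zero and the right side is not. This
contradiction proves the claim.

Let $Z'$ be the block formed by the rows of $Z$ from the first row of $A_2$
through row $i_q^*$. The columns $j_0,\dots,j_r$ span the column space of $Z$,
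because $[A\ssm a_0]\notin\p$. By the claim, $\rk Z'\le q-p$, and equality holds
because $A_2\ssm a'$ is a face. The block $Z'$ contains $A_2$. It also contains
the cells of $A^*$ with indices $p,\dots,q$, since $i_s^*\ge i_s$ for $s<q$.

If $p=q$, then $A^*$ contains a zero cell. If $p<q$, then the first cell of
$A_2$ lies in $A$, so $A_2$ has the color of $A$. The induction hypothesis for
$Z'$ now completes the proof.
\end{proof}

\section{Semidualizing Modules of Schubert Determinantal Rings}\label{sec:main}

We keep the Schubert prime $\p$, and let $D_0$ be its set of zero cells. For a
component $\Gamma$, let $J_\Gamma$ be the monomial ideal generated by the
products $\prod_{c\in A}X_c$ with $A\in\Gamma$. Write $K_\Gamma$ and
$\Phi_\Gamma$ for the $K$-polynomial and the multidegree of $\sfk[Y]/J_\Gamma$.
Different components involve disjoint sets of cells, so
\begin{equation}\label{eq:prod}\tag{$*$}
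\Phi_\p=\prod_{(i,j)\in D_0}(x_i+y_j)\prod_\Gamma\Phi_\Gamma,
\qquad
K_\p=\prod_{(i,j)\in D_0}(1-x_iy_j)\prod_\Gamma K_\Gamma.
\end{equation}

\begin{prop}\label{prop:decomp}
For each component $\Gamma$, the polynomial $\Phi_\Gamma$ is irreducible, and
$\p_\Gamma$ is a Schubert prime with initial ideal
$(X_c\mid c\in D_0)+J_\Gamma$.
\end{prop}

\begin{proof}
The color of a zero cell $(i,j)$ is $x_i+y_j$, which does not vanish on $L_A$
for any other critical $A$. Let $f$ run over the remaining colors; we may assume
that there is at least one. Let $D_f$ be the set of first cells of critical
diagonals of color $f$. The sets $D_0$ and $D_f$ are pairwise disjoint by
Proposition~\ref{prop:color}, and Lemma~\ref{lem:own}(a) gives
\[
\Ht\p=\deg\Phi_\p=|D_0|+\sum_f|D_f|.
\]

Let $\p_f$ be the Schubert prime that Fact~\ref{fact:KL}(c) attaches to
$Y\ssm(D_0\cup D_f)$. Then $\Ht\p_f\le|D_0|+|D_f|$. Each zero cell lies in a
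spanning block of zero cells, so its variable is in $\p_f$. If $A$ has color
$f$, choose a spanning block $B\supseteq A$ of rank $|A|-1$. By
Lemma~\ref{lem:move}, every diagonal of $B$ with $|A|$ cells meets
$D_0\cup D_f$. Hence $[A]\in I_{|A|}(B)\subseteq\p_f$.

It follows that $\p\subseteq\sum_f\p_f$. Heights of homogeneous ideals are
subadditive in the polynomial ring $\sfk[Y\ssm D_0]$, so the sum has height at
most $\Ht\p$. Since $\p$ is prime, $\p=\sum_f\p_f$.

Choose any cover $E_f$ of each $\p_f$. Each $E_f$ contains $D_0$, and their
union meets every critical diagonal of $\p$. Therefore
\[
\Ht\p\le\Big|\bigcup_fE_f\Big|\le|D_0|+\sum_f|E_f\ssm D_0|
\le|D_0|+\sum_f|D_f|=\Ht\p.
\]
So the sets $E_f\ssm D_0$ are pairwise disjoint, however the covers are chosen.
Let $Y_f$ be the set of cells outside $D_0$ that lie on a critical diagonal of
$\p_f$. If $e$ lies on such a diagonal $A$, then extending $A\ssm e$ to a facet
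produces a cover containing $e$. Hence the sets $Y_f$ are pairwise disjoint.

Since $[A]\in\p_f\subseteq\p$ for every $A$ of color $f$, such an $A$ is
critical for $\p_f$ and lies in $Y_f$. Conversely, a critical diagonal of $\p_f$
inside $Y_f$ contains a critical diagonal of $\p$. That diagonal has color $f$
by disjointness, so the two coincide. Thus the critical diagonals of $\p_f$ are
the zero cells of $\p$ together with the diagonals of color $f$. In particular,
all diagonals in one component have the same color.

Now let $h$ be an irreducible factor of $\Phi_\Gamma$. It is the color of some
critical diagonal $A$. The factor of $\Phi_\p$ in~\eqref{eq:prod} to which $A$
belongs vanishes on $L_A$, so it is divisible by $h$. As $h$ has multiplicity
one in $\Phi_\p$, we must have $A\in\Gamma$. So $\Phi_\Gamma$ is, up to a
scalar, the color $f$ of $\Gamma$, and no other component has this color. The
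previous paragraph now shows that $\p_\Gamma=\p_f$ and identifies its initial
ideal.
\end{proof}

\begin{thm}[Irreducibility Theorem]\label{thm:irr}
The two products in~\eqref{eq:prod} are factorizations into irreducibles, in
$\mathbb Q[x,y]$ and in $\bbz[x^{\pm1},y^{\pm1}]$ respectively.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:decomp}, only the $K_\Gamma$ remain to be treated. We
first show that a divisor $g$ of $K_\p$ in $\bbz[x,y]$ with $g(1,\dots,1)\ne0$
equals $\pm1$. Write $K_\p=gh$. After the substitution in
Notation~\ref{notn:cover}, the lowest form of $h$ is a scalar multiple of
$\Phi_\p$. With $N$ as in Lemma~\ref{lem:del}, we get
\[
\deg_{x_1}h\ge\deg_{x_1}\Phi_\p=|N|\ge\deg_{x_1}K_\p.
\]
So $g$ does not involve $x_1$, and it divides $K_\p|_{x_1=0}=K_{\p'}$. By
induction on the number of rows, $g$ divides $1$.

Suppose that $K_\Gamma=gh$ in $\bbz[x,y]$. Passing to lowest forms factors the
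irreducible polynomial $\Phi_\Gamma$, so one of $g,h$ is nonzero at
$(1,\dots,1)$. That factor is $\pm1$. Thus $K_\Gamma$ is irreducible in
$\bbz[x,y]$. It has constant term $1$, so it stays irreducible when the
variables are inverted.
\end{proof}

\begin{thm}[Schubert Ring Theorem]\label{thm:main}
Let $R=\sfk[Y]/\p$, and let $\mathcal N$ be the set of components $\Gamma$ such
that $R_\Gamma$ is not Gorenstein. Then
\[
J\longmapsto R\otimes_{\sfk[Y]}\bigotimes_{\Gamma\in J}\omega_\Gamma
\]
gives bijections from the set of subsets of $\mathcal N$ to $\s_0(R)$ and to
$\s_0(R_\m)$. A component $\Gamma$ belongs to $\mathcal N$ if and only if the
$h$-polynomial of $\sfk[Y]/J_\Gamma$ is not palindromic.
\end{thm}

\begin{proof}
View $R$ and the $R_\Gamma$ as quotients of $S=\sfk[Y\ssm D_0]$. By
Proposition~\ref{prop:decomp}, the ideal of $R_\Gamma$ in $S$ has initial ideal
generated by the monomials of $J_\Gamma$. So $R_\Gamma$ has $K$-polynomial
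$K_\Gamma$ over $S$, and it is admissible by Fact~\ref{fact:KL}(a) and
Theorem~\ref{thm:irr}. The ideal of $R$ is the sum of the ideals of the
$R_\Gamma$. The heights add, because the $J_\Gamma$ involve disjoint sets of
variables. Theorem~\ref{thm:fact} now gives the bijections.

The last assertion follows from Stanley's theorem \cite[Theorem~4.4]{St}: a
standard graded Cohen--Macaulay domain is Gorenstein if and only if its
$h$-polynomial is palindromic.
\end{proof}

\begin{cor}\label{cor:grass}
Assume that $\sfk$ is algebraically closed. Let $P$ be a closed point of a
Schubert variety $V$ in a Grassmannian. Then $|\s_0(\mathcal O_{V,P})|$ is a
power of $2$. The same holds for a Schubert variety in the flag variety, when
$P$ lies in the Schubert cell of a permutation $v$ such that $w_0v$ avoids
$321$.
\end{cor}

\begin{proof}
The Borel group moves $P$ to the torus-fixed point indexed by $v$. Near that
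point, $V$ is the product of a Kazhdan--Lusztig variety and an affine space
\cite[Section~2.1]{WY}. For a Grassmannian, $v$ may be taken to be a longest
coset representative. It then consists of two decreasing runs, so $w_0v$ avoids
$321$. A polynomial ring over a Schubert determinantal ring is again one: add a
row of cells strictly northeast of the grid. Now apply Theorem~\ref{thm:main}.
\end{proof}

We close with two examples. The first relates the theorem to the known results
on ladders.

\begin{ex}
Let $\p=I_t(Y)$ with $t\ge2$. The critical diagonals are all the diagonals with
$t$ cells. Let $Y^{(t)}$ be the ladder formed by the northwest corners of the
$t\times t$ blocks in $Y$. For a diagonal $a_0,\dots,a_{t-1}$, the cells
$a_s-(s,s)$ lie in a single block of $Y^{(t)}$. Hence two diagonals with a
common cell determine the same path-component of $Y^{(t)}$. Conversely, any two
diagonals with $t$ cells in one block of $Y$ are linked by moving one cell at a
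time. So the components of $\p$ correspond to the path-components of $Y^{(t)}$.

For a one-sided ladder there is at most one of these. The same is true when
$t=2$ and $Y$ is $2$-connected without coincidental corners. This recovers the
two main theorems of~\cite{SSS1}. For $t=2$ and the ladder
\[
\begin{matrix}
&X_{12}&X_{13}\\
&X_{22}&X_{23}\\
X_{31}&X_{32}&X_{33}\\
X_{41}&X_{42}\\
X_{51}&X_{52}
\end{matrix}
\]
there are two components, each with $h$-polynomial $1+2z$. So there are four
semidualizing modules, in agreement with~\cite{SSS2}.
\end{ex}

\begin{ex}
Let $X$ be a generic $5\times6$ matrix, let $B$ be its northeast $2\times3$
block, and let $\p=I_2(B)+I_5(X)$. Up to reversing the columns and adjoining
variables, this defines the matrix Schubert variety of $1423756$. The diagonals
with five cells use only the cells $(i,i)$ and $(i,i+1)$, none of which is in
$B$. There are thus two components, with $h$-polynomials $1+2z$ and
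$1+2z+3z^2+4z^3+5z^4$. The ring $R=\sfk[X]/\p$ has exactly four semidualizing
modules. The two nontrivial ones are obtained by tensoring $R$ with the
canonical modules of $\sfk[X]/I_2(B)$ and $\sfk[X]/I_5(X)$.
\end{ex}

\end{document}
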